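# BILINEAR QUANTUM MONTE CARLO WITH A POOR GUIDE: NEARLY OPTIMAL COST OF EXPECTATIONS AND ENERGY DIFFERENCES

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We give a random walk algorithm that samples the bilinear density $\psi_a(x)t(x,y)\psi_b(y)$ of two nodeless ground states to within $\epsilon$ in total variation. The coupling $t$ may be arbitrarily sharp. The guiding function need only have a local energy bounded below and a nonzero overlap with the ground states. For fixed overlaps and relative gap $\Delta$, one sample costs $\exp[O(\kappa\ln\kappa)]$ steps in any number of dimensions, where $\kappa\simeq\Delta^{-1/4}\ln^{1/2}[1/(\epsilon\Delta)]$. Expectation values, and energy differences in units of the perturbation, cost $O(\epsilon^{-2})$ samples. At fixed gap this is $\epsilon^{-2-o(1)}$ steps. Under the same hypotheses polynomial filtering gives $\exp[O(\kappa^2)]$, and ordinary branching can require $\exp(c\kappa^2)$. We also prove that any algorithm built from steps of the walk can require $\exp(c\kappa)$, so the exponent is optimal up to a logarithm.

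**Key words**: bilinear sampling; energy difference; Green's function Monte Carlo; guiding function; infinite variance; lower bound.

## I. INTRODUCTION

Green's function Monte Carlo (GFMC) computes a many-body ground state by a branching random walk$^{[1]}$. When the ground state $\psi$ has no nodes, a walk guided by a function $\psi_G$ settles into the mixed density $\psi\psi_G$, which suffices for the energy. Two other tasks need a product of two exact states. One is the expectation of an operator that does not commute with the Hamiltonian. The other is a small difference between the energies of two systems.

Zhang and Kalos$^{[2]}$ treated both by a walk on pairs of configurations whose limiting density is $\psi_a(x)t(x,y)\psi_b(y)$. They found large biases and fluctuations as the kernels became sharp, and left open how to avoid them. This difficulty is not peculiar to their walk. The expected number of remote descendants of a walker is proportional to $\psi/\psi_G$. Its mean square over the mixed density involves $\int\psi^3/\psi_G$, which can be infinite even when the overlap of $\psi$ and $\psi_G$ is close to one. A sharp coupling acts as a guide that is too narrow.

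Other approaches include a diffusion form of the bilinear walk$^{[3]}$, forward walking$^{[4]}$, reptation$^{[5]}$ and Hellmann–Feynman sampling$^{[6]}$. They often work well, but we know of no bound on their cost in terms of the overlap and the gap alone. Rigorous analyses assume more, such as a pointwise bound on $\psi/\psi_G$,$^{[7]}$ a Lyapunov condition$^{[8]}$, or a bound on the $\ell^1$ norm of $\psi$.$^{[9]}$

When only an overlap is known, the best dimension-free bounds that we know come from polynomial filters$^{[10]}$, whose cost is exponential in their degree. With a Chebyshev filter, an error $\epsilon$ at relative gap $\Delta$ costs $(1/\epsilon)^{O(1/\sqrt\Delta)}$. Oracle constructions$^{[11],[12]}$ show that nodeless problems can be superpolynomially hard, but do not determine the dependence on $\Delta$ and $\epsilon$.

We show here that positivity allows the logarithm of this cost to be replaced, essentially, by its square root. In particular, the power of $1/\epsilon$ drops to $2+o(1)$ for every gap. The method cuts a long propagator into pieces, each of which can be sampled with little loss in at least one direction. We also show that no substantial further gain is possible.

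Section II derives the algorithm and its cost. Section III applies it to the two test problems of Ref. 2 and to a model that gives the lower bound. Section IV discusses its limitations. The appendices contain the sampling technique and the combinatorial part of the lower bound. All results are analytical.

## II. FORMALISM AND THE RANDOM WALK

Let $H_s$, $s=a,b$, have nodeless ground states $\psi_s$. Suppose a normalized $\psi_G>0$ satisfies $H_s\psi_G\ge E_*\psi_G$. Put $\pi(dx)=\psi_G^2\,dx$ and

$$K_s=\psi_G^{-1}\,[1+\tau(H_s-E_*)]^{-1}\,\psi_G .\tag{1}$$

This kernel is nonnegative, symmetric in $L^2(\pi)$, and satisfies $K_s1\le1$. We call any kernel with these three properties a *walk kernel*. A *step* from $x$ moves the walker to $y$ with probability $K_s(x,dy)$ and otherwise kills it. Other examples are $e^{-\tau(H_s-E_*)}$ and, on a lattice with small $\tau$, $1-\tau(H_s-E_*)$, conjugated by $\psi_G$ in the same way.

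From now on $\pi$ is any probability measure, and $K_a,K_b,T$ are any walk kernels. Norms and inner products refer to $L^2(\pi)$. We assume that the top of the spectrum of $K_s$ is a simple eigenvalue $\lambda_s$, with a unit eigenfunction $h_s\ge0$, and that

$$\langle1,h_s\rangle\ge\chi,\qquad \operatorname{spec}K_s\setminus\{\lambda_s\}\subset[-1,\lambda_s-\Delta],\qquad \langle h_a,Th_b\rangle\ge\omega .\tag{2}$$

The numbers $\chi,\Delta,\omega\in(0,1]$ are given. The eigenvalues are unknown.

For Eq. (1), $h_s=\psi_s/\psi_G$. If $E_0<E_1$ are the two lowest levels, the choice $\tau=1/(E_1-E_*)$ allows $\Delta=\tfrac14(E_1-E_0)/(E_1-E_*)$.

The measure to be sampled is

$$\Phi_0(dx,dy)=h_a(x)\,\pi(dx)\,T(x,dy)\,h_b(y).\tag{3}$$

It equals $\psi_a(x)t(x,y)\psi_b(y)\,dx\,dy$ when $T=\psi_G^{-1}t\,\psi_G$. The sharpest coupling, $T=I$, is allowed and gives $\psi_a\psi_b$ directly.

An *operation* is a draw from $\pi$ or one step. We write $c,C$ for positive absolute constants. For $0<\epsilon\le1$ we set

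$$L=\ln\frac{16}{\epsilon\chi\omega\Delta},\qquad \kappa=\Delta^{-1/4}L^{1/2}.\tag{4}$$

**Theorem 1.** *Under (2), a pair $(x,y)$ whose law is within $\epsilon$ of the normalized $\Phi_0$ in total variation can be generated with at most $\chi^{-2}\omega^{-1}\kappa^{C\kappa}$ operations.*

We now prove this. First replace $K_s$ by $(1+K_s)/2$. The eigenfunctions do not change, the spectrum lies in $[0,1]$, the gap is at least $\Delta/2$, and the new $\lambda_s$ is at least $1/2$. Suppose for the moment that we have numbers $\hat\lambda_s\in[\lambda_s,1]$. Then $M_s=K_s/\hat\lambda_s$ satisfies $\|M_s\|\le1$ and $M_s1\le2$.

Fix $z=256$. We say that a nonnegative kernel $F$, with adjoint $F^*$, has *size* $A$ and *tilt* $i\in\mathbb Z$ if we possess two procedures:

- a forward one, which given $x$ returns $y$ with probability $F(x,dy)/(Az^{i})$;
- a backward one, which given $y$ returns $x$ with probability $F^*(y,dx)/(Az^{-i})$.

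Otherwise they report failure. The *mass* of $F$ is $|F|=\langle1,F1\rangle$, and we use the same notation for the total mass of a measure. Inequalities between kernels are inequalities between the measures $\pi(dx)F(x,dy)$.

The obvious procedure for $M^n$ has size up to $2^n$, although $\|M^n\|\le1$. The following lemma, proved in Appendix A, removes most of this loss. We drop the label $s$ where it is not needed.

**Lemma 1.** *Let $n$ be a power of two, and let the integer $k\ge2$ satisfy $3^k\ge6kn+1$. There is a list of $z^k$ kernels, each of size $z^k$ and known tilt, whose procedures use at most $n^{69k}$ steps. Their sum $S$ satisfies*

$$0\le M^n-S\le\sum_{l=1}^{n-1}M^{r_l}D_lM^{r_l'},\tag{5}$$

*where $0\le r_l,r_l'\le n$, $D_l\ge0$, $\|D_l\|\le1$ and $|D_l|\le z^{-k(k-2)}$.*

The omitted kernels $D_l$ have tiny mass, but they act on functions that may be very large. We control those functions by Carne's expansion$^{[13]}$.

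**Lemma 2.** *Let $0<\eta<1$, $d=\sqrt{2n\ln(2/\eta)}$ and $R=5^d$. For each $0\le r\le n$ there is a polynomial $p_r$ such that $\|p_r(M)\|\le1$, $\|M^r-p_r(M)\|\le\eta$, and $p_r(M)$ increases the supremum norm by at most a factor $R$.*

*Proof.* Let $\mathcal C_j$ be the Chebyshev polynomials and $X$ a sum of $r$ independent random signs. Expanding $\cos^r$ gives $M^r=\mathbb E\,\mathcal C_{|X|}(M)$. Let $p_r$ keep the terms with $|X|\le d$. Each $\mathcal C_j(M)$ has norm at most one, and Hoeffding's inequality gives $\Pr(|X|>d)\le\eta$. Finally, $M1\le2$ and the recurrence $\mathcal C_{j+1}=2M\mathcal C_j-\mathcal C_{j-1}$ show that $\mathcal C_j(M)$ increases the supremum norm by at most $5^j$. ∎

Put $u_s=M_s^n1$, and define

$$\Phi_n=u_a(x)\,\pi(dx)\,T(x,dy)\,u_b(y),\qquad \tilde\Phi=(S_a^*1)(x)\,\pi(dx)\,T(x,dy)\,(S_b1)(y).$$

Then $0\le\tilde\Phi\le\Phi_n$, and

$$|\Phi_n|-|\tilde\Phi|\le\langle1,(M_a^n-S_a)TM_b^n1\rangle+\langle1,M_a^nT(M_b^n-S_b)1\rangle .$$

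By (5), the right side is bounded by fewer than $2n$ terms $\langle u,Dv\rangle$. In the first group, $u=M_a^r1$ and $v=M_a^{r'}TM_b^n1$. The second group is its mirror image.

Replace each power in $u$ and $v$ by its polynomial from Lemma 2. This gives functions of norm at most one, bounded by $R$ and $R^2$, and within $\eta$ and $2\eta$ of $u$ and $v$. Since $\|D\|\le1$,

$$\langle u,Dv\rangle\le R^3|D|+3\eta .\tag{6}$$

We can now choose the parameters. Let $n$ be the least power of two with $e^{-n\Delta/2}\le\epsilon\omega\chi/16$. Put $\delta=\epsilon\omega\chi^2/64$ and $\eta=\delta/(8n)$. Let $k\ge2$ be the least integer with $3^k\ge6kn+1$ and $z^{k(k-2)}\ge R^3/\eta$. Equation (6) then gives

$$|\Phi_n|-|\tilde\Phi|\le\delta .\tag{7}$$

Here $n\le4L/\Delta=O(\kappa^4)$, $\ln(1/\eta)=O(L)$ and $d=O(\kappa^2)$. It follows that

$$k=O(\kappa).\tag{8}$$

Two square roots have been taken. Lemma 2 makes $\ln R$ of order $\sqrt{nL}$, and Lemma 1 needs only $k$ of order $\sqrt{\ln R}$.

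One *trial* of the random walk proceeds as follows.

1. Choose $F$ and $F'$ uniformly from the lists for $a$ and $b$. Let $i$ be the sum of their tilts.
2. Draw a point from $\pi$. If $i\le0$, pass it forward through $F$, $T$, $F'$. If $i>0$, pass it backward through $F'$, $T$, $F$.
3. If nothing failed, accept with probability $z^{-|i|}$. Return the endpoints $(x,y)$ of the $T$ step, with $x$ on the side of $F$.

In either direction, step 2 produces the path measure of $FTF'$ divided by $z^{2k-|i|}$. A trial therefore returns $(x,y)$ with probability exactly $z^{-4k}\tilde\Phi(dx,dy)$. It uses $O(n^{69k})$ operations.

The same trials determine $\hat\lambda_s$. Use system $s$ on both sides with $T=I$, so that

$$|\Phi_n|=\|u_s\|^2\ge\chi^2(\lambda_s/\hat\lambda_s)^{2n}.$$

Try $\hat\lambda_s=2^{-j/(2n)}$ for $j=0,1,\dots,2n$. At each value estimate $|\tilde\Phi|$ from $O(z^{4k}\chi^{-2}\ln(2n/\epsilon))$ trials, and stop when the estimate reaches $\chi^2/4$.

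At the last value that is not below $\lambda_s$, Eq. (7) gives $|\tilde\Phi|\ge\chi^2/2-\delta>7\chi^2/16$. Also $|\tilde\Phi|\le\|u_s\|^2$ at every value. By Chernoff's bound, except with probability $\epsilon/8$ the search stops with

$$\hat\lambda_s\ge\lambda_s,\qquad\|u_s\|^2\ge\chi^2/8 .\tag{9}$$

Assume that (9) holds for both systems. By (2) and the choice of $n$, the tangent of the angle between $u_s$ and $h_s$ is at most $\epsilon\omega/16$. Hence $u_s/\|u_s\|$ is within that distance of $h_s$. Since $\|T\|\le1$, the Cauchy–Schwarz inequality and (7) give

$$\left\|\frac{\tilde\Phi}{\|u_a\|\,\|u_b\|}-\Phi_0\right\|_1\le\frac{\epsilon\omega}{8}+\frac{8\delta}{\chi^2}=\frac{\epsilon\omega}{4}.\tag{10}$$

As $|\Phi_0|\ge\omega$, the output of a successful trial is within $\epsilon/4$ of the normalized $\Phi_0$ in total variation. A trial succeeds with probability at least $3z^{-4k}\chi^2\omega/32$. Thus $O(z^{4k}\chi^{-2}\omega^{-1}\ln(2/\epsilon))$ trials contain a success except with probability $\epsilon/4$, and we output the first one. The errors total at most $3\epsilon/4$, and (8) gives the stated cost. This proves Theorem 1.

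The desired physical quantities are averages over $\Phi_0$ with $T=I$. If $a=b$, we average a multiplicative operator $O$. If $H_a-H_b=\gamma W$ with $W$ multiplicative, we use the identity of Ref. 2,

$$E_a-E_b=\gamma\,\frac{\langle\psi_a|W|\psi_b\rangle}{\langle\psi_a|\psi_b\rangle}.\tag{11}$$

Generate $\lceil10/\epsilon^2\rceil$ independent samples, each with error $\epsilon^2/200$. This changes $\kappa$ only by a constant factor. The whole sample can be coupled to an exact one except with probability $1/10$, so Chebyshev's inequality gives the following.

**Corollary.** *Suppose $O$ or $W$ has standard deviation at most $\varsigma$ under the normalized $\psi_a\psi_b$. With probability at least $4/5$, one obtains $\langle O\rangle$ to within $\varsigma\epsilon$, or $E_a-E_b$ to within $|\gamma|\varsigma\epsilon$, using at most*

$$\epsilon^{-2}\chi^{-2}\omega^{-1}\kappa^{C\kappa}\tag{12}$$

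*operations. For fixed $\chi,\omega,\Delta$ this is $\epsilon^{-2-o(1)}$, uniformly in $\gamma$ and in the dimension.*

For comparison, one could insert the polynomials of Lemma 2 directly into an ordinary path average. The estimator then has magnitude $R^{O(1)}$ and the cost is $\exp[O(\kappa^2)]$. This is the filter bound mentioned in Section I.

## III. APPLICATIONS

### III.1. A Gaussian Model

The first test problem of Ref. 2 is $\psi=g\,w\,\psi$. Here $g(x,u)\propto e^{-\alpha(x-u)^2}$ is a normalized Gaussian, $w(x)\propto e^{-x^2/(4\alpha-2)}$ and $\psi=e^{-x^2/2}$. The coupling is $t\propto e^{-\beta(x-y)^2}$, which we also normalize.

Both of the pair equations of Ref. 2 have the left eigenfunction

$$w(x)\psi(x)\,w(y)\psi(y)/t(x,y),$$

which measures the expected number of remote descendants of a pair. Its mean square under $\psi t\psi$ is proportional to

$$\iint\exp\Big[-\Big(\tfrac32+\tfrac1{2\alpha-1}\Big)(x^2+y^2)+\beta(x-y)^2\Big]\,dx\,dy .$$

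This diverges exactly when $\beta\ge\frac34+\frac1{4\alpha-2}$. For the natural choice $t=g$, it diverges for all $\alpha\ge(5+\sqrt{17})/8\approx1.14$, although the one-step weights then have finite variance.

To apply Theorem 1, take $\pi\propto w$ and $K(u,dv)=g(u,v)w(v)\,dv/w(0)$, so that $h\propto\psi$. No trial function is involved.

Let a step of $T$ move $u\to x\to y\to v$ by $g$, $t$, $g$, and then survive with probability $w(v)/w(0)$. This is a walk kernel. Given $u$ and $v$, the law of the intermediate points is the same in both directions, so the error bound also applies to them. Under (3) their density is proportional to $\psi(x)t(x,y)\psi(y)$.

A Gaussian integral gives $\langle h,Th\rangle\propto(1+1/(4\beta))^{-1/2}$. For each $\alpha$, the cost is therefore bounded uniformly over all $\beta\ge1$.

### III.2. The Hydrogen Atom

Let $H_a$ describe hydrogen and let $H_b=H_a-\gamma/|x|$, with $|\gamma|\le1/2$. For $\psi_G\propto e^{-Z|x|}$ with $Z\ge3/2$, both local energies are at least $-Z^2/2$. For fixed $Z$, the constants in (2) and the variance of $1/|x|$ under $\psi_a\psi_b$ are controlled uniformly in $\gamma$.

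The Corollary then gives the moments of $|x|$, and $E_a-E_b$ to relative error $\epsilon$, at cost $\epsilon^{-2-o(1)}$. This remains true for $Z\ge3$, where $\int\psi_a^3/\psi_G$ diverges.

Larger Coulomb systems without antisymmetry also admit a suitable guide. For $\mathcal N$ electrons and fixed nuclei, $\exp(-\sum_{i,A}Z_A|r_i-R_A|)$ has local energy at least $-\mathcal N(\sum_AZ_A)^2/2$.

### III.3. A Model That Is Hard for Every Walk

Consider any algorithm that can draw from $\pi$, apply a step to any configuration it has stored, and evaluate the observable there. It may copy, weight and select walkers adaptively, but it does not otherwise inspect or compare configurations. Our algorithm is of this kind.

Such an algorithm needs order $\epsilon^{-2}$ operations even when a step simply redraws from $\pi$, since it must then estimate the bias of a coin. The other factor in (12) is also nearly necessary.

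**Theorem 2.** *Let $\Delta$ be below an absolute constant, let $\epsilon\le\Delta^4$, and take $\chi=\omega=1/2$. Suppose an algorithm of this kind estimates $\langle O\rangle$ to within $\epsilon$, with probability at least $2/3$, for all $|O|\le1$ and all kernels satisfying (2). Then it needs at least $e^{c\kappa}$ operations in the worst case. The same holds for estimating $E_a-E_b$ to within $\gamma\epsilon$, when the Hamiltonians $1-K_s$ differ by a potential bounded by $\gamma$, for any $0<\gamma\le1/4$.*

We construct a chain along which the guide first decays quickly and the path is then hidden among decoy trees. Such trees were introduced in Ref. 11. Ours end according to random deadlines.

Let

$$\ell=\left\lfloor\frac{\ln(1/\epsilon)}{360\sqrt\Delta}\right\rfloor,\qquad N=6\ell ,$$

so that $\ell$ is of order $\kappa^2$. The chain has sites $0,\dots,N$, with the following moves.

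| Link | Probability to the right | Probability to the left |
|---|---|---|
| $0\leftrightarrow1$ | $\Delta/4$ | $\Delta$ |
| $j\leftrightarrow j+1$, for $1\le j<4\ell$ | $1/8$ | $1/2$ |
| $j\leftrightarrow j+1$, for $4\ell\le j<N$ | $1/4$ | $1/4$ |

The probability of staying is $\theta+\Delta$ at site $0$, $\sigma$ at sites $1,\dots,4\ell$, and $\sigma+\gamma$ at $N$. We allow $0\le\gamma\le1/4$ and fix $\theta,\sigma$ below. Unassigned probability kills the walker.

Each site $4\ell<j<N$ carries a tree whose states are strings of marks $(U_1,\dots,U_r)$. The marks lie in $\{0,\dots,\ell-1\}\cup\{\infty\}$, and $U_1$ is finite. A string is admissible if $U_i\ge r-i$ for all $i$. Thus a mark limits the number of marks that may follow it, and $r\le\ell$.

From the site itself, which is the empty string, each finite mark is appended with probability $1/(2\ell)$. From a nonempty string the walker

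- deletes the last mark with probability $1/64$;
- appends each finite mark with probability $1/(2\ell)$;
- appends $\infty$ with probability $31/64$.

A move to an inadmissible string kills the walker.

Apart from loops the transition graph is a tree, so the kernel $K_\gamma$ is reversible. Its measure $\pi$ does not depend on $\gamma$, and $\pi(j)=4^{-\min(j,4\ell)}\pi(0)$. Each decoy tree has at most $2\cdot64^\ell$ times the measure of its site. Hence all states beyond site $4\ell$ have total measure at most $6\ell\,4^{-\ell}$, and $\pi(0)\ge1/2$.

We now use the symmetric matrix with entries $\sqrt{K(x,y)K(y,x)}$. The block $B$ of one decoy tree is the sum of a matrix and its transpose. The rows of that matrix have disjoint supports and norm at most $1/8$, so $\|B\|\le1/4$. The vector $v$ coupling the tree to its site has $\|v\|^2=1/128$. For $\zeta\ge1/2$, therefore,

$$\Sigma(\zeta)=v^{\mathsf T}(\zeta-B)^{-1}v\quad\text{satisfies}\quad0<\Sigma\le\tfrac1{32},\qquad0\le-\Sigma'\le\tfrac18 .$$

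Define $\theta\ge1/2$ by $\theta=\frac12+\Sigma(\theta)$, and put $\sigma=\Sigma(\theta)$. All row sums of $K_\gamma$ are then at most one.

Delete site $0$, and consider the positive vector equal to $1$ on the chain and to $(\theta-B)^{-1}v$ on each tree. The remaining matrix maps it to at most $\theta$ times itself, and so has norm at most $\theta$. By interlacing, the second eigenvalue of $K_\gamma$ is at most $\theta$. The link to site $0$ has weight $\Delta/2$, which gives

$$\theta+\Delta\le\lambda\le\theta+3\Delta/2 .$$

Let $f=\sqrt\pi\,h$ be the unit ground state. Its part away from site $0$ has norm at most $(\Delta/2)f_0/(\lambda-\theta)\le f_0/2$. Hence $f_0^2\ge4/5$. This gives $\langle1,h\rangle\ge\sqrt{2/5}$, and the ground states for any two values of $\gamma$ overlap by at least $4/5$. Thus (2) holds with $T=I$.

Take $\gamma=0$. The eigenvalue equation at site $1$ gives $f_1\ge\Delta/3$. Eliminating the trees and using $\Sigma(\lambda)\ge\sigma-3\Delta/16$ gives, with $f_{N+1}=0$ and $\mu=3\sqrt\Delta$,

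$$f_{j-1}+f_{j+1}\le(2+8\Delta)f_j\le2\cosh\mu\;f_j\qquad(2\le j\le N).$$

So $f_{j-1}-e^\mu f_j\le e^{-\mu}(f_j-e^\mu f_{j+1})$. By induction from $N$, the left side is at most $f_N$. Consequently $f_1\le Ne^{\mu N}f_N$, and

$$f_N^2\ge\frac{\Delta^2e^{-36\ell\sqrt\Delta}}{324\,\ell^2}\ge\frac{400\,\epsilon^{0.85}}{\ln^2(1/\epsilon)}>2\epsilon .\tag{13}$$

The observables $0$ and $\mathbf 1_N$ thus have expectations differing by more than $2\epsilon$. By the variational principle, the top eigenvalues of $K_\gamma$ and $K_0$ differ by more than $2\gamma\epsilon$.

In each case the two problems are identical until some walker visits $N$. A successful algorithm must therefore make such a visit with probability at least $1/3$. Appendix B shows that $Q$ operations do so with probability at most

$$Q\left(6\ell\,4^{-\ell}+e^{2-\sqrt\ell/7}\right).\tag{14}$$

This proves Theorem 2.

The same model separates our algorithm from ordinary branching with a fixed reference eigenvalue $\hat\lambda\ge\lambda$. For each initial walker, the expected number of descendants at $N$ in generation $r$ is

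$$\langle1,(K/\hat\lambda)^r\mathbf 1_N\rangle\le\sqrt{\pi(N)}\le16^{-\ell}.$$

The number of initial walkers times the number of generations must therefore be at least $16^\ell/3\ge e^{c\kappa^2}$. Reweighting by forward walking cannot change this. At fixed gap the cost is at least $\epsilon^{-c/\sqrt\Delta}$, against $\epsilon^{-2-o(1)}$ in (12).

## IV. DISCUSSION

For constant overlaps and in the range of Theorem 2, the optimal number $Q$ of operations for a bounded expectation value satisfies

$$c\,[\ln(1/\epsilon)+\kappa]\le\ln Q\le2\ln(1/\epsilon)+C\kappa\ln\kappa .$$

The power $1/4$ of the gap in the exponent is therefore sharp. The factor $\ln\kappa$ comes from the $\log_2n$ squarings in Appendix A, and we do not know whether it can be removed.

The algorithm is not practical as it stands, because its constants are very large. The samples have a controlled error and are not exact. Unlike the walk of Ref. 2, it needs lower bounds on the gap and the overlaps, and a guide whose local energy is bounded below. The dimension does not enter explicitly, but $\chi$ often decreases exponentially with the number of particles. The lower bound does not cover methods that exploit the coordinates of a particular system.

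Positivity is used throughout Appendix A, so the fermion sign problem is untouched. For nodeless states, however, the result answers in principle the question raised in Ref. 2. Neither a sharp coupling nor a divergent $\int\psi^3/\psi_G$ forces a loss in the Monte Carlo exponent.

## APPENDIX A: SAMPLING THE POWERS OF A GREEN'S FUNCTION

We prove Lemma 1. The construction borrows two ideas from graph algorithms$^{[14]}$: peeling off vertices of low degree, and simulating such rounds by nested local queries. It uses three operations on kernels.

*Products.* Running procedures in succession shows that sizes multiply and tilts add.

*Sums.* A sum of at most $m$ kernels of equal size $A$ and equal tilt has size $mA$ and the same tilt. Choose one of $m$ slots uniformly, and fail if it is empty.

*Splitting.* Let $F$ have size $A$, tilt $i$ and $\|F\|\le1$. Let $\rho=F1/(Az^i)$ and $\rho'=F^*1/(Az^{-i})$ be the success probabilities of its two procedures. Define

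$$p(x)=z^{-2}\sum_{j=0}^{z^2-1}(1-\rho(x))^j,\qquad q=1-p,$$

and define $p',q'$ from $\rho'$ in the same way.

A coin with probability $p(x)$ is available exactly. Choose $j$ uniformly from $\{0,\dots,z^2-1\}$, and report heads if $j$ forward calls from $x$ all fail. Backward calls give a coin for $p'(y)$. Now write

$$F=pF+qFp'+qFq'.\tag{A1}$$

For the first piece, repeat the forward procedure until it succeeds, at most $z^2$ times. This returns $y$ with probability

$$\sum_{j<z^2}(1-\rho(x))^j\,\frac{F(x,dy)}{Az^i}=\frac{p(x)F(x,dy)}{Az^{i-2}}.$$

In the backward direction, make one call and accept its output with the coin $p$. Thus $pF$ has size $A/z$ and tilt $i-1$.

The mirror construction, with an additional coin $q$, gives $qFp'$ size $A/z$ and tilt $i+1$. The third piece keeps size $A$ and tilt $i$, using one call and the coins $q,q'$. Each new procedure makes at most $2z^2$ calls to the old ones.

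The third piece loses mass instead of size. Since $q^2\le q\le z^2\rho/2$,

$$\|q\|^2\le\frac{z^2|F|}{2Az^i},\qquad\|q'\|^2\le\frac{z^2|F|}{2Az^{-i}} .$$

The tilt cancels in the product, and

$$|qFq'|=\langle q,Fq'\rangle\le\|q\|\,\|q'\|\le\frac{z^2}{2A}\,|F| .\tag{A2}$$

We now build lists for $M^{2^j}$ by induction on $j$. List $j$ has $z^k$ entries of size $z^k$, with tilts at most $3k(2^j-1)$ in absolute value. Its sum satisfies $S_j\le M^{2^j}$. Zero kernels of tilt zero fill any unused entries.

List $0$ contains $M$ alone. A step of $K$ gives it size $1/\hat\lambda\le2$ and tilt zero, and extra killing raises the size to $z^k$.

Given list $j-1$, form all $z^{2k}$ products and add those of equal tilt. This writes $S_{j-1}^2$ as a sum of at most $6kn+1\le3^k$ kernels of size $z^{4k}$. These kernels and all their pieces are dominated by $M^{2^j}$. Their norms and masses are therefore at most one.

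Split each of them repeatedly by (A1), with two stopping rules:

- Keep a piece when its size reaches $z^k$. This happens after $3k$ choices of the first or second term.
- Discard a piece when the third term has been chosen $k$ times along its branch.

Each splitting tree is ternary and has depth at most $4k$. There are thus at most $3^k\cdot3^{4k}\le z^k$ leaves in all. The kept leaves form list $j$. Splitting changes their tilts by at most $3k$, as the induction requires.

Every split occurs at size at least $z^{k+1}$. By (A2), each discarded leaf has mass at most $z^{k(1-k)}$. The sum $D^{(j)}$ of the discarded leaves therefore has mass at most $z^{-k(k-2)}$. It also has norm at most one, being dominated by $M^{2^j}$.

We have $S_j=S_{j-1}^2-D^{(j)}$. With $m=2^{j-1}$, it follows that

$$0\le M^{2m}-S_j\le M^m(M^m-S_{j-1})+(M^m-S_{j-1})M^m+D^{(j)} .$$

Iterating gives (5), with $n-1$ terms.

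A procedure in list $j$ makes at most $2(2z^2)^{4k}=2^{68k+1}$ calls to list $j-1$. After $\log_2n$ stages this is at most $n^{69k}$ steps. The lists record only splitting histories, so they are built without sampling. ∎

## APPENDIX B: EXPLORING THE DECOY TREES

We prove (14) for large $\ell$. The growth $e^{c\sqrt\ell}$ resembles that of the recursions in randomized pivoting$^{[15]}$, but the argument below is independent of them.

The first term of (14) bounds the probability that a draw from $\pi$ lands beyond site $4\ell$. If none does, every line of descent that reaches $N$ has a first visit to site $5\ell$. Call the configuration at that visit a *root*.

We represent the descendants of each root on an auxiliary tree whose non-root nodes carry marks. A step from a node $v$ is generated as follows.

1. If $v$ is not the root, move to its parent with probability $1/64$.
2. Otherwise attempt to create a new child. Overall, each finite mark has probability $1/(2\ell)$, and $\infty$ has the remaining probability.
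3. The attempt kills the walker if $U_u=\operatorname{dist}(u,v)$ for some non-root ancestor $u$ of $v$, including $v$ itself.

Nodes whose marks from the root down are all $\infty$ represent chain sites. From such a node $v$, the probability $31/64$ of an infinite mark is divided into $15/64$ for the site of the parent of $v$ and $16/64$ for the other neighboring site. At a root the division is $1/4$ each. Every other node represents the string of marks since its last chain ancestor.

This reproduces the kernel exactly until some node has depth $\ell$. Site $N$ cannot be reached sooner, and we stop at that time.

Let $\operatorname{ht}(v)$ be the height of the explored subtree below a non-root node $v$. Always $U_v\ge\operatorname{ht}(v)$. Call $v$ *blocked* if equality holds.

Reveal to the algorithm all configurations not descended from a root, the shapes of the auxiliary trees, and which nodes are blocked. This information determines every killing, so it includes everything the algorithm could observe. Conditional on it, the marks of unblocked nodes are independent and are constrained only by $U_v>\operatorname{ht}(v)$. Hence, whenever some heights increase, the nodes concerned become blocked independently, each with probability at least $1/(2\ell)$.

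Call a non-root node *active* if neither it nor any ancestor is blocked. Put $m=\lceil6\sqrt\ell\,\rceil$ and

$$\Xi=\sum_{v\ \mathrm{active}}e^{\operatorname{ht}(v)/m}.$$

Only the creation of a node can change $\Xi$. If the new node has a blocked ancestor, the height of that ancestor cannot increase. No active node is then affected.

Otherwise, the non-root ancestors whose heights increase form an initial segment $v_1,\dots,v_r$ above the new node. The height of $v_i$ changes from $i-1$ to $i$. Before any new blocking is taken into account, $\Xi$ increases by

$$1+\sum_{i=1}^r\big(e^{i/m}-e^{(i-1)/m}\big)=e^{r/m}.$$

If $r<2m$, this is at most $e^2$.

If $r\ge2m$, then one of $v_{r-m+1},\dots,v_r$ becomes blocked with probability at least

$$1-\Big(1-\frac1{2\ell}\Big)^m\ge\frac{m}{4\ell}.$$

That event deactivates the $m$ nodes $v_{r-2m+1},\dots,v_{r-m}$, each of weight at least $e^{r/m-2}$. The expected loss is therefore at least

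$$\frac{m^2}{4\ell}\,e^{r/m-2}\ge9e^{-2}e^{r/m}\ge e^{r/m}.$$

In every case the conditional expected increase of $\Xi$ is at most $e^2$ per operation.

Just before depth $\ell$ is first reached, some child of a root has height $\ell-2$ and is unblocked, hence active. At that moment

$$\Xi\ge e^{(\ell-2)/m}\ge e^{\sqrt\ell/7}.$$

Stop when $\Xi$ first reaches $e^{\sqrt\ell/7}$, or after $Q$ operations. The stopped expectation is at most $e^2Q$. Markov's inequality gives the second term of (14). ∎
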